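\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{{\itshape\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\act}{\triangleright}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\iHom}{\underline{\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
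\newcommand{\Mod}{\mathsf{Mod}_{\cC}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\dimC}{\dim^{\cC}}
\newcommand{\dimT}{\dim^{\Theta}}

\title{Module Traces and Frobenius Algebras by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schaumann's theorem that indecomposable module categories
with module trace over a pivotal fusion category correspond to Morita classes of
special haploid symmetric Frobenius algebras. The module trace is needed only to show
that the dimension of one algebra is non-zero, and this follows by evaluating a double
sum in both orders. The Frobenius structure then comes from the trace form of the
algebra. The pivotal structure is not assumed to be spherical.
\end{abstract}

\section{Introduction}

Module categories over fusion categories describe boundary conditions in rational
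conformal field theory \cite{FRS} and defects in state sum models \cite{Meu}. In the
first setting they are presented by special symmetric Frobenius algebras. In the second
they come with a module trace, that is, a non-degenerate trace on endomorphisms which
respects the action of the fusion category. The main result of \cite{Sch} says that the
two descriptions agree.

In this article we give an elementary proof of that result:

\begin{maintheorem}[Schaumann]
For a pivotal fusion category $\cC$ over $\C$, each of the following determines the
others:
\begin{enumerate}
\item An indecomposable $\cC$-module category $\cM$ carrying a module trace.
\item An indecomposable $\cC$-module category $\cM$ carrying a $\cC$-balanced natural
  isomorphism $\Hom(m,n)\simeq\Hom(n,m)^{*}$.
\item A special haploid symmetric Frobenius algebra in $\cC$, up to Morita equivalence.
\end{enumerate}
\end{maintheorem}

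Here module categories are taken up to equivalence, and the structures in \emph{i)} and
\emph{ii)} are unique up to a scalar. Theorem~\ref{thm:main} is the precise statement.

The substantial step leads from \emph{i)} to \emph{iii)}. In \cite{Sch} a
comultiplication on the inner hom $\iHom(m,m)$ is built from the module trace, and its
properties are checked in a graphical calculus for inner homs. The non-vanishing of
$\dimC(\iHom(m,m))$ is obtained by showing that a matrix of dimensions is hermitian,
proportional to an idempotent and of rank one. Etingof \cite[Sec.~2]{Et} has reworked the
theory of module traces. He computes these dimensions from the same matrix together with
the conjugate pivotal structure. Shimizu \cite[Sec.~3]{Shi} obtains symmetric Frobenius
algebras, also without semisimplicity, from trivialisations of the relative Serre
functor. To deduce the theorem from his result one has to compare such trivialisations
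with module traces, which again involves the conjugate pivotal structure (see
\cite{Sch2} and the appendix of \cite{Et}), and one still has to prove that the algebra
is special.

We do not build any morphism from the module trace $\Theta$. By Ostrik's theorem
\cite{Ost}, $\cM$ is the category of modules over a haploid algebra $A$. The
multiplicities of the simple objects of $\cC$ in the simple $A$-modules form an integer
matrix. We pair it with the dimensions in $\cC$ on one side and with the \emph{complex
conjugates} of the $\Theta$-dimensions on the other. Each order of summation produces a
sum of absolute squares, and $\dimC(A)>0$ follows at once. After that $\Theta$ can be
forgotten. Ostrik's theorem, which involves neither traces nor pivotal structures, is the
only structural result we quote. We use no calculus of inner homs, no dual category, no
Serre functor and no conjugate pivotal structure, nor the results of \cite{ENO} on
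global dimensions and on the dimensions of dual objects.

Our contribution is this count, Proposition~\ref{prop:count}, and the reduction of the
theorem to it. Counting by Frobenius reciprocity is familiar from Frobenius--Perron
dimensions \cite{ENO}, and the formula that results was found by other means in
\cite{Sch} and \cite[Sec.~2.5]{Et}. The remaining ingredients are known, and we include
their proofs. The argument for Lemma~\ref{lem:unique} is Etingof's
\cite[Sec.~2.1]{Et}, and the Yoneda argument in Section~\ref{sec:hom} is that of
\cite[Thm.~4.2]{Sch}. The use of the trace form as a counit goes back to \cite{FRS}, see
also \cite[Lemma~2.3]{KR}. The use of Schur's lemma for its non-degeneracy and the
semisimplicity argument for special algebras are from \cite[Prop.~2]{Ost}. The passage
from a pairing to a coalgebra is standard \cite{FSt}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:traces} proves the
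uniqueness of module traces, and Section~\ref{sec:hom} the equivalence of \emph{i)} and
\emph{ii)}. Section~\ref{sec:count} contains the count. In Section~\ref{sec:frob} we turn
to Frobenius algebras and complete the proof.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Module Categories and Partial Traces}

Throughout, $\cC$ is a fusion category over $\C$ with a pivotal structure
$a_{c}:c\to c^{**}$, see \cite{EGNO}. Besides the duality morphisms
$\ev_{c}:c^{*}\otimes c\to 1$ and $\coev_{c}:1\to c\otimes c^{*}$ we use
\[
  \coev'_{c}=(\id_{c^{*}}\otimes a_{c}^{-1})\circ\coev_{c^{*}}:1\to c^{*}\otimes c .
\]
As in \cite{Sch}, a module category $\cM$ is a semisimple, locally finite $\C$-linear
category with a left action $\act$ of $\cC$. Associativity and unit constraints are
suppressed. An indecomposable module category has no proper non-zero submodule category
\cite[Lemma~1]{Ost}. Hence, for any fixed $m\neq0$ in it, every object is a direct summand
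of some $c\act m$, and there are only finitely many simple objects up to isomorphism.

The \emph{partial trace} of $f:c\act m\to c\act n$ is
\begin{equation}
  \tr_{c}(f)=(\ev_{c}\act\id_{n})\circ(\id_{c^{*}}\act f)\circ(\coev'_{c}\act\id_{m})
  :m\to n .
\end{equation}
It obeys the usual rules, which are verified in Appendix~\ref{app}:
\begin{align}
  \tr_{c}\big((\id_{c}\act v)\circ f\circ(\id_{c}\act u)\big)&=v\circ\tr_{c}(f)\circ u,
  \label{eq:nat}\\
  \tr_{c\otimes d}&=\tr_{d}\circ\tr_{c},
  \label{eq:iter}\\
  \tr_{c}\big(h\circ(g\act\id_{m})\big)&=\tr_{d}\big((g\act\id_{n})\circ h\big),
  \label{eq:cyc}
\end{align}
where $g:c\to d$ and $h:d\act m\to c\act n$. For $\cM=\cC$ we also have
$\tr_{c}(f\otimes\id)=\tr_{c}(f)\otimes\id$. The case $m=n=1$ is the left trace
$\tr^{L}:\End(c)\to\C$, and we put $\dimC(c)=\tr^{L}(\id_{c})$. Right traces will not
occur.

\subsection{Algebra Objects}

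For an algebra $(A,\mu,\eta)$ in $\cC$, let $\Mod(A)$ be the abelian category of right
$A$-modules, with the action $c\act M=c\otimes M$. Restriction along $\eta$ gives the
Frobenius reciprocity
\begin{equation}
  \label{eq:recip}
  \Hom_{A}(c\otimes A,M)\simeq\Hom_{\cC}(c,M).
\end{equation}
Algebras $A$ and $B$ are \emph{Morita equivalent} if there is a $\cC$-module equivalence
$\Mod(A)\simeq\Mod(B)$. We call $A$ \emph{haploid} if $\Hom_{\cC}(1,A)\simeq\C$, and
\emph{semisimple} if $\Mod(A)$ is semisimple.

A haploid semisimple algebra $A$ is a simple module over itself, because
$\End_{A}(A)\simeq\C$ by \eqref{eq:recip}. As every module $M$ is a quotient of
$M\otimes A$, the module category $\Mod(A)$ is then indecomposable. Conversely:

\begin{theorem}[{\cite[Thm.~1 and its Corollary]{Ost}}]
\label{thm:ostrik}
Every indecomposable $\cC$-module category $\cM$ is equivalent to $\Mod(A)$ for a haploid
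semisimple algebra $A$. One can take $A=\iHom(m,m)$ for any simple $m\in\cM$.
\end{theorem}

\begin{definition}[\cite{FS}]
A Frobenius algebra is an algebra $A$ with a coalgebra structure $(\Delta,\epsilon)$ such
that
\begin{equation}
  \label{eq:frob}
  (\mu\otimes\id)\circ(\id\otimes\Delta)=\Delta\circ\mu
  =(\id\otimes\mu)\circ(\Delta\otimes\id).
\end{equation}
Put $\kappa=\epsilon\circ\mu$. The Frobenius algebra is
\begin{enumerate}
\item special if $\mu\circ\Delta=\beta_{A}\,\id_{A}$ and $\epsilon\circ\eta=\beta_{1}$
  with $\beta_{A},\beta_{1}\in\C^{\times}$,
\item symmetric if the following two morphisms $A\to A^{*}$ coincide:
\begin{equation}
  \label{eq:Phi}
  \Phi=(\kappa\otimes\id_{A^{*}})\circ(\id_{A}\otimes\coev_{A}),\qquad
  \Phi'=(\id_{A^{*}}\otimes\kappa)\circ(\coev'_{A}\otimes\id_{A}).
\end{equation}
\end{enumerate}
\end{definition}

The bijection $\Hom(A,A^{*})\to\Hom(A\otimes A,1)$,
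$\psi\mapsto\ev_{A}\circ(\psi\otimes\id_{A})$, takes $\Phi$ to $\kappa$. It takes $\Phi'$
to the partial trace of $\kappa\otimes\id_{A}:A\otimes(A\otimes A)\to A\otimes1$. So $A$
is symmetric if and only if
\begin{equation}
  \label{eq:sym}
  \kappa=\tr_{A}(\kappa\otimes\id_{A}).
\end{equation}

\section{Module Traces}
\label{sec:traces}

It is convenient to separate non-degeneracy from the other two axioms, which are linear.

\begin{definition}
A pretrace on a module category $\cM$ is a family of linear maps $\Theta_{m}:\End(m)\to\C$
that is
\begin{enumerate}
\item symmetric: $\Theta_{m}(g\circ f)=\Theta_{n}(f\circ g)$ for all $f:m\to n$ and
  $g:n\to m$,
\item $\cC$-compatible: $\Theta_{c\act m}=\Theta_{m}\circ\tr_{c}$ for all $c\in\cC$ and
  $m\in\cM$.
\end{enumerate}
It is a module trace {\rm\cite{Sch}} if all the pairings
$\Hom(m,n)\times\Hom(n,m)\to\C$, $(f,g)\mapsto\Theta_{m}(g\circ f)$, are non-degenerate.
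\end{definition}

We write $\dimT(m)=\Theta_{m}(\id_{m})$. Symmetry makes $\dimT$ invariant under
isomorphisms and additive on direct sums. Compatibility gives
$\dimT(c\act m)=\dimC(c)\dimT(m)$.

\begin{example}
\label{ex:left}
For a semisimple algebra $A$, the left trace $\tr^{L}$ of the underlying morphisms in
$\cC$ is a pretrace on $\Mod(A)$. The two axioms are \eqref{eq:cyc} and \eqref{eq:iter}.
\end{example}

\begin{lemma}
\label{lem:unique}
Let $\Theta$ be a non-zero pretrace on an indecomposable module category. Then
$\dimT(m)\neq0$ for all simple $m$, every pretrace is a multiple of $\Theta$, and $\Theta$
is a module trace.
\end{lemma}

\begin{proof}
Suppose $\dimT(m)=0$ for a simple $m$. Then $\Theta_{m}=0$, and so $\Theta_{c\act m}=0$ for
all $c$. Every object $n$ admits morphisms $j:n\to c\act m$ and $p:c\act m\to n$ with
$p\circ j=\id_{n}$ for some $c$. Thus $\Theta_{n}(f)=\Theta_{c\act m}(j\circ f\circ p)=0$
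for all $f$, a contradiction.

If $\Theta'$ is another pretrace, choose $\lambda\in\C$ such that $\Theta'-\lambda\Theta$
vanishes on $\id_{m}$ for one simple $m$. By what was just shown, $\Theta'=\lambda\Theta$.

Finally let $f:m\to n$ be any non-zero morphism. By semisimplicity there are a simple
object $s$ and morphisms $u:s\to m$, $v:n\to s$ with $v\circ f\circ u=\id_{s}$. Then
$\Theta_{m}(u\circ v\circ f)=\dimT(s)\neq0$. This is non-degeneracy in the first
argument, and symmetry gives it in the second.
\end{proof}

\section{Module Traces and Balanced Isomorphisms}
\label{sec:hom}

The $\cC$-balancing of the functors $\Hom(m,n)$ and $\Hom(n,m)^{*}$ is given by the
duality isomorphisms
\begin{align*}
  \Hom(m,c\act n)&\to\Hom(c^{*}\act m,n), &
  f&\mapsto f^{\flat}=(\ev_{c}\act\id_{n})\circ(\id_{c^{*}}\act f),\\
  \Hom(c\act n,m)&\to\Hom(n,c^{*}\act m), &
  g&\mapsto g^{\sharp}=(\id_{c^{*}}\act g)\circ(\coev'_{c}\act\id_{n}).
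\end{align*}
Thus a natural transformation $\varphi:\Hom(m,n)\to\Hom(n,m)^{*}$ is
\emph{$\cC$-balanced} if $\varphi(f)(g)=\varphi(f^{\flat})(g^{\sharp})$ for all such $f$
and $g$.

\begin{proposition}
\label{prop:balanced}
For any module category, the formula $\varphi(f)(g)=\Theta(f\circ g)$ defines a bijection
between module traces $\Theta$ and $\cC$-balanced natural isomorphisms $\varphi$.
\end{proposition}

\begin{proof}
Naturality of $\varphi$ means $\varphi(v\circ f\circ u)(g)=\varphi(f)(u\circ g\circ v)$.
This holds if $\varphi$ comes from a symmetric family $\Theta$. Conversely, if $\varphi$
is natural and $\Theta_{m}=\varphi(\id_{m})$, then
\[
  \Theta_{m}(g\circ f)=\varphi(f)(g)=\Theta_{n}(f\circ g)
  \qquad\text{for } f:m\to n,\ g:n\to m .
\]
So natural transformations correspond to symmetric families, and isomorphisms to
non-degenerate ones. Since $f^{\flat}\circ g^{\sharp}=\tr_{c}(f\circ g)$, the balancing
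condition reads $\Theta_{c\act n}(f\circ g)=\Theta_{n}(\tr_{c}(f\circ g))$. This follows
from $\cC$-compatibility, and for $g=\id_{c\act n}$ it is $\cC$-compatibility.
\end{proof}

\section{The Dimension of a Haploid Algebra}
\label{sec:count}

The next statement is the centre of the proof.

\begin{proposition}
\label{prop:count}
Let $A$ be a haploid semisimple algebra. If $\Mod(A)$ has a module trace, then
$\dimC(A)>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unique} we can normalise the module trace by $\dimT(A)=1$. By the same
lemma the pretrace $\tr^{L}$ is a multiple of $\Theta$, and evaluation on $\id_{A}$ gives
$\tr^{L}=\dimC(A)\cdot\Theta$.

Let $c_{u}$ and $m_{i}$ represent the simple objects of $\cC$ and of $\Mod(A)$. By
\eqref{eq:recip}, the multiplicity $N_{ui}$ of $c_{u}$ in the object $m_{i}$ is also the
multiplicity of $m_{i}$ in the module $c_{u}\otimes A$. Hence
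\begin{align*}
  \sum_{u}N_{ui}\dimC(c_{u})&=\dimC(m_{i})=\dimC(A)\dimT(m_{i}),\\
  \sum_{i}N_{ui}\dimT(m_{i})&=\dimT(c_{u}\otimes A)=\dimC(c_{u}).
\end{align*}
Now sum $\dimC(c_{u})\,N_{ui}\,\overline{\dimT(m_{i})}$ over $u$ and $i$, in both orders.
As the $N_{ui}$ are real, the result is
\begin{equation}
  \label{eq:count}
  \dimC(A)\,\sum_{i}\big|\dimT(m_{i})\big|^{2}=\sum_{u}\big|\dimC(c_{u})\big|^{2}.
\end{equation}
Both sums are at least $1$, because of the terms $m_{i}\simeq A$ and $c_{u}\simeq1$.
\end{proof}

\begin{remark}
Some property of the ground field has to enter here. In characteristic $p$, the group
algebra of $\mathbb{Z}/p$ in $\Vect_{\mathbb{Z}/p}$ has dimension zero, although its
category of modules is $\Vect$, on which the usual trace is a module trace.
\end{remark}

\section{Frobenius Algebras}
\label{sec:frob}

It remains to relate the condition $\dimC(A)\neq0$ to Frobenius structures. No module
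trace is involved in this.

\begin{lemma}
\label{lem:dim}
A symmetric Frobenius algebra satisfies $\epsilon\circ\mu\circ\Delta\circ\eta=\dimC(A)$.
\end{lemma}

\begin{proof}
For $\gamma=\Delta\circ\eta$, relation \eqref{eq:frob} gives
$(\kappa\otimes\id)\circ(\id\otimes\gamma)=\id_{A}$. By \eqref{eq:sym} and \eqref{eq:nat},
$\kappa\circ\gamma=\tr_{A}(\kappa\otimes\id)\circ\gamma=\tr_{A}(\id_{A})=\dimC(A)$.
\end{proof}

\begin{proposition}
\label{prop:frob}
A haploid algebra $A$ admits the structure of a special symmetric Frobenius algebra if and
only if it is semisimple and $\dimC(A)\neq0$.
\end{proposition}

\begin{proof}
Let $A$ be special symmetric Frobenius. Then $\dimC(A)=\beta_{A}\beta_{1}\neq0$ by
Lemma~\ref{lem:dim}. The action $\rho:M\otimes A\to M$ of any module has the section
$\beta_{A}^{-1}(\rho\otimes\id_{A})\circ(\id_{M}\otimes(\Delta\circ\eta))$, which is a
module morphism by \eqref{eq:frob}. The module $M\otimes A$ is projective by
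\eqref{eq:recip}. So all modules are projective, and $A$ is semisimple.

Conversely, let $A$ be semisimple with $\dimC(A)\neq0$. Define
\[
  \epsilon=\tr_{A}(\mu):A\to1,\qquad \kappa=\epsilon\circ\mu,\qquad
  \mu_{3}=\mu\circ(\mu\otimes\id)=\mu\circ(\id\otimes\mu).
\]
By \eqref{eq:nat} we have $\epsilon\circ\eta=\dimC(A)$ and $\kappa=\tr_{A}(\mu_{3})$. By
associativity the pairing $\kappa$ is invariant, that is,
$\kappa\circ(\mu\otimes\id)=\kappa\circ(\id\otimes\mu)$.

\emph{The pairing is symmetric.} Rule \eqref{eq:iter}, followed by \eqref{eq:cyc} with
$g=\mu$, gives \eqref{eq:sym}:
\[
  \tr_{A}(\kappa\otimes\id_{A})
  =\tr_{A\otimes A}\big((\mu\otimes\id_{A})\circ(\mu\otimes\id_{A\otimes A})\big)
  =\tr_{A}\big(\mu\circ(\mu\otimes\id_{A})\big)=\kappa .
\]

\emph{The pairing is non-degenerate.} The object $A^{*}$ is a right $A$-module, with the
action $\rho$ determined by $\ev_{A}\circ(\rho\otimes\id)=\ev_{A}\circ(\id\otimes\mu)$.
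Invariance of $\kappa$ says that $\Phi:A\to A^{*}$ from \eqref{eq:Phi} is a module
morphism. It is non-zero because $\kappa\circ(\eta\otimes\eta)=\dimC(A)$. As $A$ is a
simple module, $\Phi$ is a monomorphism. As $A$ and $A^{*}$ have the same length in $\cC$,
it is an isomorphism. So $\gamma=(\id\otimes\Phi^{-1})\circ\coev_{A}$ is defined and
satisfies
\begin{equation}
  \label{eq:zigzag}
  (\kappa\otimes\id)\circ(\id\otimes\gamma)=\id_{A}
  =(\id\otimes\kappa)\circ(\gamma\otimes\id).
\end{equation}

\emph{The algebra is Frobenius.} Put $\Delta=(\mu\otimes\id)\circ(\id\otimes\gamma)$ and
$\Delta'=(\id\otimes\mu)\circ(\gamma\otimes\id)$. By \eqref{eq:zigzag} and invariance, the
map $h\mapsto(\id\otimes\kappa)\circ(h\otimes\id)$ is injective on $\Hom(A,A\otimes A)$ and
takes both $\Delta$ and $\Delta'$ to $\mu$. Hence $\Delta=\Delta'$. Since $\Delta$ is a
morphism of left modules and $\Delta'$ one of right modules, \eqref{eq:frob} holds. The
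counit axioms $(\epsilon\otimes\id)\circ\Delta=\id=(\id\otimes\epsilon)\circ\Delta'$ are
the equations \eqref{eq:zigzag}. Coassociativity holds because
\[
  (\Delta'\otimes\id)\circ\Delta
  =(\id\otimes\mu_{3}\otimes\id)\circ(\gamma\otimes\id\otimes\gamma)
  =(\id\otimes\Delta)\circ\Delta' .
\]

\emph{The algebra is special.} We know that $\beta_{1}=\dimC(A)\neq0$. The endomorphism
$\mu\circ\Delta$ of the simple module $A$ is a scalar $\beta_{A}$, and
Lemma~\ref{lem:dim} gives $\beta_{A}=1$.
\end{proof}

We can now prove the theorem of the introduction.

\begin{theorem}
\label{thm:main}
Let $\cC$ be a pivotal fusion category over $\C$.
\begin{enumerate}
\item On an indecomposable $\cC$-module category, module traces are in canonical bijection
  with $\cC$-balanced natural isomorphisms $\Hom(m,n)\simeq\Hom(n,m)^{*}$. If they exist,
  both are unique up to a factor in $\C^{\times}$.
\item The assignment $A\mapsto(\Mod(A),\tr^{L})$ induces a bijection from the Morita
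  classes of special haploid symmetric Frobenius algebras in $\cC$ to the indecomposable
  $\cC$-module categories with module trace, taken up to equivalence and rescaling of the
  trace.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is Proposition~\ref{prop:balanced} together with Lemma~\ref{lem:unique}.

Let $A$ be a special haploid symmetric Frobenius algebra. By Proposition~\ref{prop:frob},
$\Mod(A)$ is semisimple, hence indecomposable, and $\tr^{L}(\id_{A})\neq0$. So $\tr^{L}$ is
a module trace by Example~\ref{ex:left} and Lemma~\ref{lem:unique}. The induced map on
Morita classes is well defined and injective by the definition of Morita equivalence and
the uniqueness of module traces.

For surjectivity let $\cM$ be indecomposable with a module trace $\Theta$.
Theorem~\ref{thm:ostrik} gives an equivalence $\cM\simeq\Mod(A)$ with $A$ haploid and
semisimple. A module equivalence commutes with partial traces, so it carries $\Theta$ to a
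module trace on $\Mod(A)$. Then $\dimC(A)>0$ by Proposition~\ref{prop:count}, and $A$ is a
special symmetric Frobenius algebra by Proposition~\ref{prop:frob}. By uniqueness,
$\Theta$ is a rescaling of $\tr^{L}$.
\end{proof}

The proof applies to every haploid algebra in the Morita class, in particular to
$\iHom(m,m)$ for every simple $m$. So it also yields the positivity statement of
\cite{Sch}.

\begin{corollary}
For a haploid semisimple algebra $A$, the module category $\Mod(A)$ has a module trace if
and only if $\dimC(A)\neq0$. In that case $A$ is a special symmetric Frobenius algebra and
$\dimC(A)>0$.
\end{corollary}

\begin{example}
Let $G$ be a finite group, and give $\Vect_{G}$ the pivotal structure whose dimensions are
the values of a character $\chi:G\to\C^{\times}$. The group algebra of a subgroup $H$ is
haploid and semisimple, of dimension $\sum_{h\in H}\chi(h)$. So its module category has a
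module trace exactly when $\chi|_{H}=1$, in agreement with \cite[Ex.~3.13]{Sch}.
\end{example}

\appendix
\section{Rules for Partial Traces}
\label{app}

Rule \eqref{eq:nat} and the identity $\tr_{c}(f\otimes\id)=\tr_{c}(f)\otimes\id$ follow
from the functoriality of the action. For \eqref{eq:iter}, identify $(c\otimes d)^{*}$
with $d^{*}\otimes c^{*}$ and insert
\[
  \ev_{c\otimes d}=\ev_{d}\circ(\id_{d^{*}}\otimes\ev_{c}\otimes\id_{d}),\qquad
  \coev'_{c\otimes d}=(\id_{d^{*}}\otimes\coev'_{c}\otimes\id_{d})\circ\coev'_{d},
\]
where the second equation holds because $a$ is monoidal. For $g:c\to d$, the definition
of $g^{*}$ and the naturality of $a$ give
\[
  \ev_{d}\circ(\id_{d^{*}}\otimes g)=\ev_{c}\circ(g^{*}\otimes\id_{c}),\qquad
  (\id_{c^{*}}\otimes g)\circ\coev'_{c}=(g^{*}\otimes\id_{d})\circ\coev'_{d}.
\]
Hence both sides of \eqref{eq:cyc} are equal to
$(\ev_{c}\act\id_{n})\circ(g^{*}\act h)\circ(\coev'_{d}\act\id_{m})$.

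\end{document}
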